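\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Uc}{\mathcal U}
\newcommand{\val}{\operatorname{val}}

\title{\bf On the completeness of a direct algorithm for constructing recursion operators for integrable lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Habibullin and Khakimova proposed to look for a recursion operator as a ratio $R=L_1^{-1}L_2$, where $L_1$ annihilates finitely many symmetries. The existence of such an operator was an assumption. We prove it for every S-integrable lattice of Volterra type, with arbitrary dependence on the discrete variable, and bound the orders of $L_1$ and $L_2$ by an absolute constant. For an autonomous S-integrable scalar lattice of any order we prove that the algorithm succeeds if and only if the lattice belongs to a hierarchy of Volterra type. We also show that the Narita--Itoh--Bogoyavlensky lattices of order at least two and the Adler--Postnikov lattice have no autonomous weakly nonlocal recursion operator of positive order.
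\end{abstract}

\section{Introduction}

Consider a scalar lattice of order $m\ge1$,
\begin{equation}\label{lat}
u_{n,t}=f_n(u_{n-m},\dots,u_{n+m}),\qquad \frac{\partial f_n}{\partial u_{n\pm m}}\ne0\quad\mbox{for all } n,
\end{equation}
and its linearization $U_t=FU$. The lattice is of Volterra type if $m=1$. It is autonomous if $f_n=\tau^nf_0$, where $\tau$ is the substitution $u_j\mapsto u_{j+1}$.

The algorithm of Habibullin and Khakimova \cite{HK1,HK2} starts from symmetries $U^1,\dots,U^\kappa$. They define a linear invariant manifold $L_1U=0$, where $L_1U$ is the Casorati determinant of $U^1,\dots,U^\kappa,U$. A difference operator $L_2$ is then sought from
\begin{equation}\label{alg}
D_t(L_2)=AL_2-L_2F,\qquad A=D_t(L_1)L_1^{-1}+L_1FL_1^{-1}.
\end{equation}
This is equivalent to $D_t(R)=[F,R]$ for $R=L_1^{-1}L_2$. We say that \emph{the algorithm succeeds} if, for some set of symmetries, the leading coefficient of $L_1$ is nonzero for all $n$ and (\ref{alg}) gives an operator $R$ of positive order. Such an operator is weakly nonlocal \cite{MN}:
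\begin{equation}\label{wnl}
R=R_0+\sum_{i=1}^\kappa U^i(D-1)^{-1}V^i .
\end{equation}
Here $R_0$ is a difference operator and $(Dy)_n=y_{n+1}$. Indeed, far below the diagonal each column of the matrix of $R$ solves $L_1U=0$. All recursion operators below are assumed to have positive order.

The algorithm has so far been justified by examples. For non-autonomous Volterra type lattices, a formula for $R$ is derived in \cite[\S3.2]{HK1} under two extra equations, which must be checked for each lattice. In \cite{HK2} the existence of an operator (\ref{wnl}) is a hypothesis. Autonomous Volterra type lattices were classified by Yamilov \cite{Yam}, and recursion operators for members of his list were computed case by case \cite{KMW,MWX}. In the non-autonomous case there are the necessary conditions of Levi and Yamilov \cite{LY}, but to our knowledge neither a classification nor an existence theorem. For $m\ge2$, recursion operators that are not weakly nonlocal were found in \cite{Wang,CMW}. The criterion of Carpentier, Mikhailov and Wang \cite{CMW} decides whether a given rational operator is weakly nonlocal, but not whether a lattice has such an operator.

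We answer the existence question for the following class. Recall that a formal symmetry is a pseudo-difference solution $B$ of $D_t(B)=[F,B]$, and that its coefficient at $D^0$ is a canonical conserved density. We call (\ref{lat}) \emph{S-integrable} if
\begin{itemize}
\item[(S1)] it has symmetries of arbitrarily high order;
\item[(S2)] some canonical density $\rho$ has order greater than $2m$, that is, $\sum_n\partial^2\rho_n/\partial u_j\partial u_k\ne0$ for some $k>j+2m$.
\end{itemize}
Condition (S2) excludes, for instance, the linear lattices. Nothing depends explicitly on $t$. In statements about autonomous lattices all symmetries and operators are autonomous, as in \cite{CMW}.

\medskip
{\bf Theorem 1.} {\it Every S-integrable Volterra type lattice, with arbitrary dependence on $n$, has commuting symmetries $p^{(s)}$ of all orders $s\ge1$. For some $N\le N_0$, where $N_0$ is an absolute constant, the algorithm succeeds with $p^{(1)},\dots,p^{(N)}$ and at most two point symmetries, and gives a recursion operator of order $N$. For an autonomous lattice all these objects are autonomous.}

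\medskip
{\bf Theorem 2.} {\it For an autonomous S-integrable lattice (\ref{lat}) of any order the following are equivalent:

(a) the algorithm succeeds;

(b) the lattice has a weakly nonlocal recursion operator;

(c) the lattice is a symmetry of an autonomous S-integrable Volterra type lattice.}

\medskip
The proofs use neither a classification nor a given Lax pair. The bound for $N_0$ is crude, and we do not treat systems or lattices violating (S2). Formal symmetries and formal conservation laws are standard tools \cite{LY,Yam}. Nonlocal terms built from symmetries and variational derivatives of canonical densities appear in \cite{DS,MWX}. The kernel $G$ of \S5 is modelled on the completeness relation for squared eigenfunctions \cite{Kaup}.

In \S2 we attach a flat connection to a formal symmetry. In \S3 we obtain formal symmetries of the first order, and in \S4 generating series of symmetries and cosymmetries. The theorems are proved in \S\S5.1--5.2, and examples are given in \S5.3.

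\section{Formal symmetries and an invariant connection}

All considerations are local. Functions belong to a field $\Fc$ of locally analytic functions, each depending on finitely many $u_j$. The field is closed under $\partial_j=\partial/\partial u_j$, and under $\tau^{\pm1}$ in the autonomous case. A sequence $g=(g_n)$ is \emph{local} if $g_n$ depends only on $u_{n-d},\dots,u_{n+d}$, with $d$ independent of $n$.

We identify $\sum_{i\le N}b^iD^i$ with the matrix $B_{n,n+i}=b^i_n$. The \emph{order} of a matrix is the largest $k-n$ with $B_{nk}\ne0$. A matrix is local if each of its diagonals is local. The unit columns are denoted by $e_k$.

For a local $g$ put $(g_*)_{nk}=\partial_kg_n$ and $D_g=\sum g_n\partial_n$, so that $F=f_*$ and $D_t=D_f$. The order of $g$ is that of $g_*$. The Lie derivative of an array $T^n_{jk}$ is
\[
(\Lie_gT)^n_{jk}=D_gT^n_{jk}+\sum_i\bigl(T^n_{ik}\,\partial_jg_i+T^n_{ji}\,\partial_kg_i-T^i_{jk}\,\partial_ig_n\bigr).
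\]
For columns $p$, rows $q$, operators $B$ and bilinear forms $\Sigma$ the same rule gives
\[
\Lie_gp=D_gp-g_*p,\qquad \Lie_gq=D_gq+qg_*,
\]
\[
\Lie_gB=D_gB-[g_*,B],\qquad \Lie_g\Sigma=D_g\Sigma+g_*^T\Sigma+\Sigma g_* .
\]
An object is \emph{invariant} if $\Lie_f$ annihilates it. Symmetries are local invariant columns. Formal symmetries are local invariant matrices of finite order. For $T^n_{jk}=\partial_jB_{nk}$ and $H_{jk}=\partial_kq_j$ we have
\begin{equation}\label{src}
\begin{aligned}
(\Lie_gT)^n_{jk}&=\partial_j(\Lie_gB)_{nk}+[\partial_jg_*,B]_{nk},\\
(\Lie_gH)_{jk}&=\partial_k(\Lie_gq)_j-\textstyle\sum_nq_n\partial_j\partial_kg_n .
\end{aligned}
\end{equation}
The last terms vanish when $j$ is far from the other free indices. For $g=f$ it suffices that $|j-k|>2m$ and, in the first formula, $|j-n|>m$.

The leading diagonal $b$ of a formal symmetry of order $N$ satisfies
\begin{equation}\label{lead}
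F_{n,n+m}\,b_{n+m}=b_n\,F_{n+N,n+N+m}.
\end{equation}
If $m=1$, or in the autonomous case, a nonzero local solution of (\ref{lead}) vanishes for no $n$ and is unique up to a constant factor.

\medskip
{\bf Proposition 1.} {\it (a) An invariant array $T^n_{jk}$ is zero if $j+k-2n$ is bounded above on its support.

(b) If $B$ is a formal symmetry of order at most $N$, where $N\ge0$, then $B_{nk}$ depends only on the $u_j$ with $k-N-2m\le j\le n+N+2m$.}

\medskip
Proof. (a) Let the maximum be attained at a nonzero entry $T^{n+m}_{jk}$. The only nonzero term of $(\Lie_fT)^n_{jk}$ is then $-F_{n,n+m}T^{n+m}_{jk}$, a contradiction.

(b) Put $T^n_{jk}=\partial_jB_{nk}$ and suppose that there are nonzero entries with $j-n>N+2m$. Among them maximize first $k-n$ and then $j-n$, which is possible by locality. Call the resulting entry $T^{n+m}_{jk}$. By (\ref{src}) we have $(\Lie_fT)^n_{jk}=0$, and again exactly one term is nonzero.

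If there are nonzero entries with $k-j>N+2m$, maximize first $k-n$ and then $k-j$, and call the entry $T^n_{j,k-m}$. The only nonzero term in the equation $(\Lie_fT)^n_{jk}=0$ is now $T^n_{j,k-m}F_{k-m,k}$. \hfill$\square$

\medskip
{\bf Proposition 2.} {\it Let $K$ be a formal symmetry of order $N\ge1$ with nowhere vanishing leading diagonal. There are lower triangular matrices $\Gamma_j,\tilde\Gamma_j$ with
\[
\partial_jK=[K,\Gamma_j]=[K,\tilde\Gamma_j]
\]
and the following properties, where $\nabla_jX=\partial_jX+[\Gamma_j,X]$ and $Q_j=\Gamma_j-\tilde\Gamma_j$.

(a) $\Gamma_je_k=\Gamma_ke_j$. The rows $n<j$ of $\Gamma_j$ and the columns $k>j+2m$ of $\tilde\Gamma_j$ vanish.

(b) $\nabla_jB=0$ for every formal symmetry $B$, and $\Gamma^n_{jk}=(\Gamma_j)_{nk}$ satisfies
\begin{equation}\label{conn}
(\Lie_f\Gamma)^n_{jk}+\partial_j\partial_kf_n=0 .
\end{equation}

(c) $(\nabla_kQ_j)e_l=(\nabla_lQ_j)e_k$ for $k,l>j+2m$.

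(d) If (S2) holds and the $Q_j$ commute, then $\nabla_kQ_j\ne0$ for some $k>j+2m$.}

\medskip
Proof. The equation $\partial_jK=[K,X]$ expresses the row $n+N$ of $X$ through the preceding rows. By Proposition 1(b) it has a solution $\Gamma_j$ whose rows $n<j-2m$ vanish. It also expresses the column $k-N$ through the subsequent columns, and so it has a solution $\tilde\Gamma_j$ whose columns $k>j+2m$ vanish. Both are lower triangular by induction. The row recursion also shows that a matrix of finite order commuting with $K$ is zero if its rows vanish for $n\ll0$.

The operators $d_j=\partial_j+\Gamma_j$ and $D_t-F$ act on columns vanishing for $n\ll0$, and they commute with $K$. The expressions $[d_j,d_k]$ and $[D_t-F,d_j]+\sum_iF_{ij}d_i$ are matrices of the kind just described, hence they vanish. The second identity is (\ref{conn}).

By (\ref{conn}) and (\ref{src}), the arrays $\Gamma^n_{jk}-\Gamma^n_{kj}$ and $(\nabla_jB)_{nk}$ are invariant. They vanish by Proposition 1. Since $\Gamma_k$ is lower triangular, $\Gamma^n_{jk}=\Gamma^n_{kj}=0$ for $n<j$. This proves (a) and (b).

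For $l>j+2m$ we have $d_le_j=\Gamma_je_l=Q_je_l$. Therefore $d_kd_le_j=(\nabla_kQ_j)e_l+Q_j\Gamma_ke_l$, and (c) follows from $[d_k,d_l]=0$.

Finally, let $B$ be a formal symmetry and $n_0\gg j,k$. Then
\[
\sum_n\partial_jB_{nn}=\sum_{n\le n_0}[B,\Gamma_j]_{nn}=\sum_{n\le n_0<i}B_{ni}(Q_j)_{in}.
\]
In the last sum $B_{ni}$ does not depend on $u_k$, and $\partial_k(Q_j)_{in}=(\nabla_kQ_j-[Q_k,Q_j])_{in}$. Applying $\partial_k$ gives (d). \hfill$\square$

\section{Formal symmetries of the first order}

\subsection{Volterra type lattices}

By (\ref{lead}), a formal symmetry of order at most zero has constant diagonal entries. So (S2) provides a formal symmetry of positive order. The next statement is a non-autonomous form of Adler's root extraction \cite{Adler}.

\medskip
{\bf Proposition 3.} {\it If $m=1$ and there is a formal symmetry $K$ of order $N\ge1$, then there is a formal symmetry $\Lambda$ of order one. It is autonomous if $f$ and $K$ are.}

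\medskip
Proof. Normalize $K$ to have the leading diagonal of $F^N$. Suppose that a local matrix $X$ with the same leading term as $F$ satisfies
\[
\Lie_fX=xX^{2-s}+\dots,\qquad K-X^N=wX^{N-s}+\dots,
\]
where $x,w$ are local sequences and the dots denote lower orders. For $s=1$ take $X=F$. The equation $\Lie_fK=0$ gives $\sigma(x)=(D-1)(w)$, where
\[
\sigma=1+D+\dots+D^{N-1}=N+\vartheta\,(D-1)
\]
and $\vartheta$ is a polynomial in $D$. The local sequence $y=(w-\vartheta(x))/N$ satisfies $(D-1)(y)=x$ and $\sigma(y)=w$. Hence $X+yX^{1-s}$ has the same properties with $s+1$ in place of $s$. The limit is $\Lambda$. \hfill$\square$

\subsection{Autonomous lattices with a weakly nonlocal recursion operator}

Consider germs at $n=+\infty$ of sequences in $\Fc$. The autonomous sequences form a field $\mathcal A$. Let $\Uc$ be the smallest ring of germs that contains $\mathcal A$ and all sequences independent of $n$, is stable under $D^{\pm1}$, and contains $y$ whenever it contains $(D-1)y$. Its elements are combinations of iterated sums.

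\medskip
{\bf Proposition 4.} {\it (a) $\Uc$ is stable under $\tau$, $\partial_j$ and the maps $(y_n)\mapsto(\partial_{n+d}y_n)$.

(b) The sum of the spaces $\omega^n\Uc$, $\omega\in\mathbb C\setminus\{0\}$, is direct.

(c) If $0\ne y\in\Uc$ and $y_{n+N}=a_ny_n$ with $a\in\mathcal A$ and $N\ge1$, then $y_n=hg_n$ with $h\in\Fc$ and $g\in\mathcal A$.}

\medskip
Proof. (a) Use induction on the construction of $\Uc$, proving at the same time that $y_n$ is independent of the $u_l$ with $l-n$ large. The only point to note is that, if $(D-1)y=x$, then for large $n$ the sum $\partial_{n+d}y_n=\sum_{i\ge1}\partial_{n+d}x_{n-i}$ has a bounded number of terms.

(b) Every element of $\Uc$ lies in a finite-dimensional $D$-stable $\mathcal A$-space whose composition factors are all isomorphic to $\mathcal A$. Indeed, this property is preserved by sums, products and summation. For $\omega^n\Uc$ the composition factors are $\omega^n\mathcal A$. These are pairwise non-isomorphic, because $\tau h=\omega h$ with $0\ne h\in\Fc$ forces $h\in\mathbb C$ and $\omega=1$.

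(c) The module generated by $y$ has a quotient isomorphic to $\mathcal A$. The image $g\ne0$ of $y$ satisfies the same recurrence. So $y/g\in\Uc$ is periodic, and by (b) it is independent of $n$. \hfill$\square$

\medskip
{\bf Proposition 5.} {\it Let an autonomous lattice (\ref{lat}) have a weakly nonlocal recursion operator $R$ of order $N$, and take $K=R$ in Proposition 2. Then all diagonals of $\Gamma_j$ belong to $\Uc$. If (S2) holds, then $R=\Lambda^N$ for an autonomous formal symmetry $\Lambda$ of order one.}

\medskip
Proof. By (\ref{wnl}) and induction on $s$, the columns of $R^s$, $s\ge1$, belong to $\Uc$. For $k>n$ Proposition 2(a) gives
\begin{equation}\label{up}
\partial_k(R^s)_{nj}=(R^s\Gamma_k)_{nj}=(R^s\Gamma_j)_{nk}.
\end{equation}
Hence the diagonals of $R^s\Gamma_j$ above the main one belong to $\Uc$. Multiplying by $R^{-s}$ and letting $s\to\infty$ proves the first claim.

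Let $\mathfrak h$ be the $\Fc$-algebra of matrices of finite order that commute with $R$ and have all diagonals in $\Uc$. The diagonals of $Q_j$ and $\Gamma_j$ have the same germs, so $\mathfrak h$ contains $Q_j$ and $\nabla_kQ_j$. The leading diagonal $y$ of an element of order $d$ satisfies
\[
R_{n,n+N}\,y_{n+N}=y_n\,R_{n+d,n+d+N}.
\]
By Proposition 4(c), $y$ is an $\Fc$-multiple of an autonomous sequence, for large $n$ and therefore for all $n$. That sequence is determined by $d$ up to a constant factor. Consequently every nonzero element of $\mathfrak h$ is invertible in $\mathfrak h$, and $\mathfrak h=\Fc((X^{-1}))$ for an element $X$ of least positive order. In particular $\mathfrak h$ is commutative.

By Proposition 2(d), $\nabla_kQ_j\ne0$ for some $k>j+2m$. Leading diagonals in $\mathfrak h$ vanish nowhere, so Proposition 2(c) with $l=k+1$ shows that the orders of $\nabla_kQ_j$ and $\nabla_{k+1}Q_j$ differ by one. Thus $X$ has order one.

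Scale $X$ so that its leading diagonal is autonomous and $R=X^N+\dots$. Then $R$ has a unique root $\Lambda=X+\dots$ in $\mathfrak h$. The automorphism $(Y_{nk})\mapsto(\tau Y_{n-1,k-1})$ preserves $\mathfrak h$ and fixes $R$, so it fixes $\Lambda$. Hence $\Lambda$ is autonomous. The matrix $\Lie_f\Lambda$ is autonomous and commutes with $R$, so it lies in $\mathfrak h$. Now $0=\Lie_fR=N\Lambda^{N-1}\Lie_f\Lambda$. \hfill$\square$

\section{Generating series of symmetries and cosymmetries}

In this section the lattice is S-integrable, and one of the following holds:
\begin{itemize}
\item[(V)] $m=1$;
\item[(W)] the lattice is autonomous and has a weakly nonlocal recursion operator $R=\Lambda^N$.
\end{itemize}
We apply Proposition 2 to the first order formal symmetry $K=\Lambda$ of \S3. All constructions below preserve autonomy.

By (\ref{lead}), the formal symmetries form the field $\mathbb C((\Lambda^{-1}))$. If $g$ is a symmetry, then $\Lie_fg_*=D_gF$ has order at most $m$. Subtracting powers of $\Lambda$ and using (\ref{lead}), we find a polynomial $\varphi_g$ without constant term such that $g_*$ and $\varphi_g(\Lambda)$ coincide above the main diagonal. So the formal symmetry $\Lie_g\Lambda$ has order at most one:
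\[
\Lie_g\Lambda=\Lambda\,\theta_g(\Lambda^{-1}),\qquad \theta_g\in\mathbb C[[z]],\qquad\theta_f=0 .
\]

We write $Y^{(s)}$ for the coefficient of $z^s$ in a series $Y$, and $\val Y$ for its lowest exponent. Put
\[
E=\sum_{s\in\mathbb Z}z^s\Lambda^s .
\]
The lower triangular matrix $W$ with columns $\Lambda^{-k}e_0$ satisfies $\Lambda=WDW^{-1}$. Therefore
\[
E_{nk}=\psi_n\chi_k,\qquad \psi_n,\chi_k\in\Fc((z)),\qquad\val\psi_n=-n,\qquad\val\chi_k=k .
\]
The matrices of finite order commuting with $\Lambda$ form $\Fc((\Lambda^{-1}))$. Hence $Q_j=q_j(\Lambda^{-1})$ with $q_j\in\Fc[[z]]$, and $EQ_j=q_jE$. From $\partial_jE=[E,\Gamma_j]=[E,\tilde\Gamma_j]$ and Proposition 2(a) we obtain, for $k>j+2m$,
\begin{align}
\partial_jE_{nk}&=q_jE_{nk}&&(n<j),\label{E1}\\
\partial_kE_{nj}&=q_jE_{nk}&&(n<k),\label{E2}\\
\partial_jE_{nk}&=-(\tilde\Gamma_j\psi)_n\,\chi_k&&(\mbox{all } n).\label{E3}
\end{align}
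By (\ref{E1}), $q_j=\partial_j\log E_{nk}$. So the rows $q^{(s)}$ are local and the matrix $H_{jk}=\partial_kq_j$ is symmetric. Moreover, for any symmetry $g$,
\begin{equation}\label{Lq}
\Lie_gE=z\partial_z(\theta_gE),\qquad \Lie_gq=\theta_g\,z\partial_zq .
\end{equation}
The first formula follows from the definition of $E$. To get the second, divide the $(n,k)$ entry of the first by $E_{nk}$ and apply $\partial_j$ with $n\ll j\ll k$. By (\ref{E1}) this annihilates $[g_*,E]_{nk}/E_{nk}$.

The reflection $n\mapsto-n$ preserves the class of lattices (\ref{lat}). We call the statements obtained through it \emph{mirror} statements.

\medskip
{\bf Proposition 6.} {\it There are series $\eta_j$ with $\val\eta_j=-j-c$, where $c$ is a fixed integer, and a mirror first order formal symmetry $\Lambda_-$, with the following properties.

(a) $H_{jk}=\eta_j\chi_k$ for $k>j+2m$, and $E^-=\sum z^s\Lambda_-^s$ has the form $E^-_{nj}=\psi^-_n\eta_j$.

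(b) The mirror series $q^-$ equals $q$, and $\partial_jH_{ik}=q_jH_{ik}$ for $i+2m<j<k-2m$.

(c) For a symmetry $g$, the matrices $g_*$ and $-\varphi_g(\Lambda_-)$ coincide below the main diagonal. If $\theta_g=0$, then $\Lie_g\Lambda_-=0$.}

\medskip
Proof. (a) Multiplying the identity of Proposition 2(c) by $E$ gives $H_{jk}\chi_l=H_{jl}\chi_k$. This defines the series $\eta_j$, which are not all zero by Proposition 2(d). Since $\val H_{jk}\ge0$, there is a least $c$ with $\val\eta_j\ge-j-c$ for all $j$.

Put $\Sigma_{jk}=(\eta_j\chi_k)^{(0)}$. This matrix has order $c$. From $\chi\Lambda=z^{-1}\chi$ we get $\eta_j\chi_k=(\Sigma E)_{jk}$. Thus $\Sigma\Lambda^s$ and $H^{(s)}$ coincide for $k-j>2m$. Letting $s\to\infty$ shows that $\Sigma$ is local.

If $\theta_g=0$, then by (\ref{src}) and (\ref{Lq}) the order of $(\Lie_g\Sigma)\Lambda^s$ is bounded independently of $s$, so $\Lie_g\Sigma=0$. The leading diagonal of $\Sigma$ vanishes nowhere. In case (W) this follows from autonomy, and in case (V) from the top diagonal of the equation $\Lie_f\Sigma=0$. Hence $\val\eta_j=-j-c$. The matrix
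\[
\Lambda_-=(\Sigma\Lambda\Sigma^{-1})^T
\]
satisfies (a) with $\psi^-=\chi\Sigma^{-1}$, and it satisfies the last assertion of (c). In particular it is invariant.

(b) Fix $j$. By (\ref{E1}) and its mirror, $\partial_j\log(\psi_i/\eta_i)$ is the same for all $i<j-2m$. The series $\psi_i/\eta_i=E_{ii}/(\Sigma E)_{ii}$ has local coefficients and a valuation independent of $i$. Letting $i\to-\infty$ shows that this derivative is zero. Likewise $\partial_j\log(\psi^-_k/\chi_k)=0$ for $k>j+2m$. Therefore
\[
q_j=\partial_j\log(\psi_i\chi_k)=\partial_j\log(\eta_i\chi_k)=\partial_j\log(\eta_i\psi^-_k)=q_j^- .
\]

(c) Below the diagonal $g_*$ coincides with some $\varphi^-(\Lambda_-)$, where $\varphi^-(0)=0$. By (\ref{src}) and (\ref{Lq}), the order of $\Lie_gH^{(s)}$ is at most $s+c$ for large $s$. Modulo matrices of order at most $s+c$, it equals $\Sigma\Lambda^s(\varphi^-+\varphi_g)(\Lambda)$. Hence $\varphi^-=-\varphi_g$. \hfill$\square$

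\medskip
{\bf Proposition 7.} {\it There is a Laurent series $p=\sum p^{(e)}z^e$ of symmetries such that, for $k>j+2m$,
\begin{equation}\label{P1}
\partial_jE_{nk}=p_nH_{jk}\quad(j<n-m),\qquad \partial_kE^-_{nj}=-p_nH_{jk}\quad(k>n+m),
\end{equation}
and
\begin{equation}\label{P2}
\partial_lp_n=E_{nl}\quad(l>n),\qquad \partial_lp_n=-E^-_{nl}\quad(l<n).
\end{equation}
The Lie derivative along each $p^{(e)}$ annihilates $\Lambda$, $\Lambda_-$, $p$ and $q$.}

\medskip
Proof. By (\ref{E3}) and its mirror we can write, for $k>j+2m$,
\[
\partial_jE_{nk}=P_{nj}H_{jk},\qquad \partial_kE^-_{nj}=-P^-_{nk}H_{jk}.
\]
Here $\val H_{jk}=k-j-c$. Proposition 1(b), applied to the powers of $\Lambda$ and $\Lambda_-$, bounds $\val P_{nj}$ and $\val P^-_{nk}$ from below by $c-2m$. We prove by induction on $e$ that
\begin{equation}\label{ind}
P^{(e)}_{nj}=P^{-(e)}_{nk}=:p^{(e)}_n\qquad\mbox{for all } j<n-m,\ k>n+m .
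\end{equation}
Assume this for all smaller exponents.

Let $g$ be a symmetry of order $s\ge1$. We compute $\partial_j\partial_kg_n$ from the upper and from the lower part of $g_*$. By Proposition 6(c), the series $\varphi_g(z^{-1})H_{jk}(P_{nj}-P^-_{nk})$ has no constant term. Hence
\begin{equation}\label{two}
P^{(e)}_{nj}=P^{-(e)}_{nk}\qquad\mbox{if } k-j=s+c-e,\quad j<n-m,\quad k>n+m .
\end{equation}
Fix $k$. By (S1), $P^{(e)}_{nj}$ takes one value infinitely often as $j\to-\infty$.

Next, formulas (\ref{src}) with $g=f$ and $k\gg j$ give, for $j<n-m$,
\begin{equation}\label{eqP}
D_tP_{nj}-\sum_iF_{ni}P_{ij}=\sum_iF_{ij}\frac{\eta_i}{\eta_j}\,(P_{nj}-P_{ni}).
\end{equation}
The coefficient of $z^{-m}$ in $F_{j+m,j}\eta_{j+m}/\eta_j$ is nonzero. It is independent of $j$, because $(\Lie_fH)_{jk}=0$ makes it opposite to the same coefficient in $F_{k-m,k}\chi_{k-m}/\chi_k$. The coefficient of $z^{e-m}$ in (\ref{eqP}) now shows that $P^{(e)}_{n,j+m}-P^{(e)}_{nj}$ is independent of $j<n-2m$. Since one value recurs infinitely often, this difference is zero. So $P^{(e)}_{nj}$ is $m$-periodic in $j<n-m$. In case (V) it is therefore independent of $j$.

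In case (W), autonomy gives $P^{(e)}_{nj}=\sum_{\omega^m=1}\omega^{n-j}\xi^\omega_n$ with $\xi^\omega\in\mathcal A$. Fix $j$, take $s$ large and put $k=j+sN+c-e$. For large $n$,
\[
\partial_j(R^s)_{nk}=P^{(e)}_{nj}H^{(sN-e)}_{jk}+\sum_{e'<e}p_n^{(e')}H^{(sN-e')}_{jk},\qquad H^{(sN-e)}_{jk}\ne0 .
\]
Thus $P^{(e)}_{nj}$, as a sequence in $n$, belongs to $\Uc$. By Proposition 4(b) only $\omega=1$ occurs, and $P^{(e)}_{nj}$ is again independent of $j$.

In both cases (\ref{two}) with $s$ large completes the proof of (\ref{ind}), and (\ref{P1}) follows. The columns $p^{(e)}$ are local by (\ref{P1}) and invariant by (\ref{eqP}).

For $j\ll k\ll n<l$ we compute $\partial_j\partial_lE_{nk}$ from (\ref{E2}) and from (\ref{P1}):
\[
H_{jk}E_{nl}+q_kp_nH_{jl}=(\partial_lp_n)H_{jk}+p_n\partial_kH_{jl}.
\]
Proposition 6(b) gives the first formula in (\ref{P2}). The second is its mirror.

Finally, apply $\Lie_g$ to the first formula in (\ref{P1}) with $j\ll n,k$. By (\ref{src}) and (\ref{Lq}), every symmetry $g$ satisfies
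\begin{equation}\label{Lp}
\Lie_gp=z\partial_z(\theta_gp).
\end{equation}
By (\ref{P2}), $p^{(s)}$ has order $s$ for $s\ge1$. Suppose that $\theta_g\ne0$ for $g=p^{(e)}$. Then the order of $\Lie_{p^{(e)}}p^{(s)}$ tends to infinity with $s$. But this column equals $-\Lie_{p^{(s)}}p^{(e)}$, which by (\ref{Lp}) is a combination of the $p^{(e')}$ with $e'\le e$. Hence $\theta_g=0$. The last assertion follows from (\ref{Lq}), (\ref{Lp}) and Proposition 6(c). \hfill$\square$

\medskip
By (\ref{P2}), $p^{(1)}$ is of Volterra type, and the $p^{(e)}$ with $e\le0$ are point symmetries.

\section{Construction of the operators $L_1$ and $L_2$}

\subsection{Non-autonomous Volterra type lattices}

Let the lattice be S-integrable with $m=1$. Consider the matrix
\[
G_{nk}=E_{nk}-E^-_{nk}-p_nq_k=\psi_n\chi_k-\psi^-_n\eta_k-p_nq_k .
\]
Its rank $r$ over $\Fc((z))$ is at most three. It is annihilated by $\Lie_f$ and by all $\Lie_{p^{(e)}}$. For $l>\max(n,k)+2$, formulas (\ref{E2}), (\ref{P1}) and (\ref{P2}) give
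\[
\partial_lG_{nk}=q_kE_{nl}+p_nH_{kl}-E_{nl}q_k-p_nH_{kl}=0 .
\]
The mirror computation applies to $l<\min(n,k)-2$. So all coefficients of the series $G_{nk}$ depend on one and the same finite set of variables.

\medskip
{\bf Proposition 8.} {\it There is a combination $Z=\sum_{s=1}^Nc_sG^{(s)}$ with $c_s\in\mathbb C$, $c_N=1$ and $N\le N_0$, such that $Z_{nk}=0$ whenever $|n-k|\le3$.}

\medskip
Proof. We may assume $r>0$. We first make $Z$ vanish on a finite block.

The rows $G_n$ satisfy $D_tG_n+G_nF=\sum_iF_{ni}G_i$. Take two or more consecutive rows, and suppose that their span does not grow when one row is added at each end. Then the span is stable under $v\mapsto D_tv+vF$, and by the recurrence it contains all rows. Two consecutive rows cannot both vanish. Since $r\le3$, any six consecutive rows span all rows. The same holds for columns.

Hence there is an invertible $r\times r$ submatrix $G_{IJ}$ with $I,J\subset\{1,\dots,6\}$. Put
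\[
\Psi_n=G_{nJ},\qquad \Phi_k=G_{IJ}^{-1}G_{Ik},\qquad M=\sum_{i=0}^7\Phi_iF_{iJ}.
\]
Then $G_{nk}=\Psi_n\Phi_k$, and the invariance of $G$ gives
\[
D_t\Psi_n=\sum_iF_{ni}\Psi_i-\Psi_nM,\qquad D_t\Phi_k=M\Phi_k-\sum_i\Phi_iF_{ik}.
\]
These equations determine $\Psi_{n+1}$ and $\Phi_{k+1}$ recursively from $M,\Psi_1,\Psi_2,\Phi_1,\Phi_2$. The latter depend only on $z$ and $u_{-2},\dots,u_9$. So for $12\le n,k\le17$ we have
\[
G_{nk}=\sum_{a=1}^{\nu}h_aw_a,\qquad h_a\in\Fc,
\]
where the $w_a$ are monomials in the entries of $M,\Psi_1,\Psi_2,\Phi_1,\Phi_2$ and their partial derivatives. The numbers of entries, variables and recursion steps are bounded, so $\nu$ can be taken to be an absolute constant.

Any $\nu+1$ coefficients of $G_{nk}$ are therefore linearly dependent over the functions of $u_{-2},\dots,u_9$. These coefficients involve only the $u_l$ with $l\ge10$. Fixing generic values of $u_{-2},\dots,u_9$ shows that they are dependent over $\mathbb C$. Thus some combination $Z$ with $N\le N_0=36\nu+1$ vanishes for $12\le n,k\le17$.

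We now extend this to the band $|n-k|\le3$. Put $\alpha_n=\Lambda_{n,n+1}$ and $\beta_n=(\Lambda_-)_{n,n-1}$; both are nonzero. Suppose that $Z$ vanishes in the band for $d-4\le n+k\le d-1$. By (\ref{P2}), the equations $\Lie_{p^{(1)}}Z=0$ and $\Lie_{p^{(2)}}Z=0$ give
\begin{align*}
\alpha_nZ_{n+1,k}&=-\beta_{k+1}Z_{n,k+1}&&(n+k=d-1,\ |n-k|\le2),\\
\alpha_n\alpha_{n+1}Z_{n+2,k}&=-\beta_{k+1}\beta_{k+2}Z_{n,k+2}&&(n+k=d-2,\ |n-k|\le1).
\end{align*}
Two applications of the first relation give the second with the opposite sign. Hence $Z_{n+2,k}=0$, and by the first relation all entries of the band with index sum $d$ vanish. The block supplies the sums $27,\dots,31$, so induction covers all larger sums. The mirror argument covers all smaller ones. \hfill$\square$

\medskip
{\bf Proof of Theorem 1.} The commuting symmetries are given by Proposition 7. Let $Z_<$ be the part of $Z$ below the diagonal. It is a formal symmetry, since $F$ is tridiagonal and $Z$ vanishes on the band. Therefore
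\[
R=\sum_{s=1}^Nc_s\Lambda^s-Z_<
\]
is a formal symmetry of order $N$. For $n-k>N$ the entries of $\Lambda_-,\dots,\Lambda_-^N$ vanish, and so
\begin{equation}\label{tail}
R_{nk}=\sum_{s=1}^Nc_s\sum_{e\le s}p^{(e)}_nq^{(s-e)}_k .
\end{equation}

The point symmetries $p^{(e)}$, $e\le0$, commute. At each site they are commuting vector fields on a line, hence proportional over $\mathbb C$. A symmetry vanishing at two adjacent sites is zero. So they span a space of dimension at most two, and in dimension two the Casorati determinant of a basis vanishes nowhere.

Let $L_1$ be built from such a basis together with $p^{(1)},\dots,p^{(N)}$. Its leading coefficient is their Casorati determinant, which we claim is nonzero for every $n$. Adjoin the $p^{(s)}$ one at a time. If the last site in the determinant is $l$, only the entry $p^{(s)}_l$ depends on $u_{l+s}$, and its cofactor is the previous determinant. This proves the claim, except for the first step when the basis is a single point symmetry $\xi$. In that case $\xi_np^{(1)}_{n+1}-\xi_{n+1}p^{(1)}_n$ depends on $u_{n+2}$ or on $u_{n-1}$, so it is nonzero too.

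By (\ref{tail}), $L_2=L_1R$ has no diagonals below the $(-N)$th. Hence it is a difference operator, and it solves (\ref{alg}). \hfill$\square$

\subsection{Autonomous lattices of arbitrary order}

{\bf Proof of Theorem 2.} The implication (a)$\Rightarrow$(b) was noted in \S1.

(b)$\Rightarrow$(c). By Proposition 5 we are in case (W). By Proposition 7, $p^{(1)}$ is an autonomous Volterra type flow commuting with $f$ and with all $p^{(s)}$, so it satisfies (S1). It preserves $\Lambda$, and hence every formal symmetry of $f$. So it inherits (S2).

(c)$\Rightarrow$(a). Let $g$ be the Volterra type flow, and construct $\Lambda,\Gamma_j,p,R$ for $g$. The left-hand side of (\ref{conn}) is the Lie derivative of this connection along $f$. It is annihilated by $\Lie_g$, because $g$ preserves the connection and commutes with $f$. By Proposition 1(a) for $g$, it vanishes.

Let $B$ be a formal symmetry of $f$ of order $d\ge1$. As in Proposition 2(b), equation (\ref{conn}) implies $\nabla_jB=0$. So the main diagonal of the lower triangular matrix $B\Lambda^{-d}$ is annihilated by all $\partial_j$. Being autonomous, it is a constant. Subtracting this multiple of $\Lambda^d$ and repeating, we get $B=b(\Lambda)$ for a nonconstant Laurent series $b$.

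The matrix $\Lie_f\Lambda$ is a formal symmetry of $g$, so it commutes with $\Lambda$. Then $0=\Lie_fB=b'(\Lambda)\Lie_f\Lambda$ gives $\Lie_f\Lambda=0$. Hence $R\in\mathbb C((\Lambda^{-1}))$ is a recursion operator for $f$. By (\ref{Lp}), the symmetries defining $L_1$ are symmetries of $f$. \hfill$\square$

\subsection{Examples}

The following test needs neither (S1) nor (S2).

\medskip
{\bf Proposition 9.} {\it If an autonomous lattice (\ref{lat}) has a weakly nonlocal recursion operator, then the sums
\[
\gamma_r=\sum_{i\equiv r\ (\mathrm{mod}\ m)}\frac{\partial}{\partial u_0}\log\frac{\partial f_i}{\partial u_{i+m}},\qquad r=0,\dots,m-1,
\]
are all equal.}

\medskip
Proof. Equation (\ref{conn}) with $k=n+m$ reads
\begin{equation}\label{diag}
(\Gamma_j)_{n+m,n+m}-(\Gamma_j)_{nn}=\partial_j\log F_{n,n+m}.
\end{equation}
So for large $n$ the diagonal of $\Gamma_0$ is periodic with the values $\gamma_r$. It belongs to $\Uc$ by Proposition 5, and it is independent of $n$ by Proposition 4(b). \hfill$\square$

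\medskip
Below we omit the index $n$. For the Narita--Itoh--Bogoyavlensky lattice
\[
u_t=u\sum_{i=1}^m(u_i-u_{-i}),\qquad m\ge2,
\]
we have $\gamma_0=1/u$ and $\gamma_1=0$. For the Adler--Postnikov lattice \cite{AP}
\[
u_t=u^2(u_2u_1-u_{-1}u_{-2})-u(u_1-u_{-1})
\]
we have $\gamma_0=2/u$ and $\gamma_1=1/u$. So the operators of \cite{Wang,CMW} cannot be replaced by autonomous weakly nonlocal ones of any positive order.

The autonomy convention matters here and in Theorem 2. The lattice $u_t=u(u_2-u_{-2})$ fails the test. However, it consists of two Volterra chains, and it has an operator (\ref{wnl}) built from $u_t$ and $(-1)^nu_t$.

\medskip
{\bf Remark.} It is stated in \cite[\S3.2]{HK1} that $L_1=(D-1)u_t^{-1}$, with $L_2$ involving $D^{-1},\dots,D^2$, serves for all lattices of Yamilov's list except V4. This fails for $u_t=f=e^{u_1-u_{-1}}$, a case of V6, which shows the role of the point symmetries in Theorem 1.

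Indeed, such an $R$ would have order one, with $R_{nj}=f_nV_j$ for $n-j\ge2$. By (\ref{diag}), the diagonal of $\Gamma_j$ vanishes for large $n$. Then (\ref{up}) with $k=n+1$ gives $V=0$. The diagonals $2$, $1$ and $-2$ of $\Lie_fR=0$ force $R=fD+f+f_{-1}+c_0+c_1fD^{-1}$ up to a factor. The diagonal $-1$ then reads $c_1(f_1-f_{-1})=f-f_{-2}$, which is impossible.

The point symmetry $U=1$ does work. The function $f$ satisfies the Volterra chain, and conjugating the recursion operator of that chain by $f(D-D^{-1})$ gives
\[
L_1=D-1,\qquad L_2=f_1D^2+f_1D-f-fD^{-1},
\]
\[
R=fD+f+f_{-1}+fD^{-1}+(D-1)^{-1}(f_{-1}-f_1).
\]

\end{document}
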